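\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Division and the Casson invariant]{A division algorithm for hypersurface singularities with integral homology sphere links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conjectures of Neumann and Wahl predict that a hypersurface singularity in $\C^3$ with integral homology sphere link is of splice type, and that the signature of its Milnor fibre is eight times the Casson invariant of the link. We prove both statements whenever some smooth surface cuts the singularity in an irreducible curve, and we deduce them for all hypersurfaces of multiplicity at most five. The proof is a division algorithm in the local ring, performed along the resolution graph, which produces all the end-curve functions from one curve.
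\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
L\'aszl\'o and Szil\'agyi \cite{LSz} compute the Seiberg--Witten invariant of a singularity link by Euclidean division of its zeta-function. They orient the graph with respect to a fixed node, and assemble the answer from one-variable divisions at the nodes and two-variable divisions at the edges. In this note we apply a division of similar shape to the local ring of the singularity instead of a generating function. For integral homology spheres it then controls the analytic type.

\subsection{}
Let $(X,0)$ be a complex normal surface singularity whose link $M$ is an integral homology sphere, with Casson invariant $\lambda(M)$. For a hypersurface $X\subset\C^3$ with Milnor fibre $F$, the conjectures of Neumann and Wahl \cite{NW90,NW05} read as follows.

\smallskip
\noindent\emph{Casson Invariant Conjecture.} The signature of $F$ is $8\lambda(M)$.

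\noindent\emph{Splice Type Conjecture.} $X$ is of splice type.
\smallskip

The first one is known for Brieskorn singularities \cite{FS}, for suspensions $z^n=g(x,y)$ \cite{NW90}, and for certain iterated cyclic covers \cite{CS}. N\'emethi and Okuma \cite{NO} proved it for all splice type singularities, so the second conjecture implies the first. The second one is known for suspensions \cite{NW05}, hence for double points, and its original Gorenstein version is false \cite{LMN}. The general criterion for splice type is the End Curve Theorem of \cite{NW05}, which asks for one function at \emph{every} end of the resolution graph. As observed in \cite[\S 2.4]{NS}, a basic obstacle is the lack of a description of the hypersurfaces with such links.

\subsection{}
Our main result replaces all these functions by a single one.

\begin{thm}\label{thm:main}
Let $(X,0)$ be a normal surface singularity with integral homology sphere link. Assume that some $x\in\cO_{X,0}$ defines a reduced irreducible curve whose value semigroup is the semigroup of a plane branch. Then $X$ is of splice type.
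\end{thm}

\begin{thm}\label{thm:hyp}
Let $(X,0)\subset(\C^3,0)$ be an isolated hypersurface singularity with integral homology sphere link.
\begin{enumerate}
\item[(i)] $X$ is of splice type if and only if some smooth surface germ meets it in an irreducible curve.
\item[(ii)] Such a surface exists if $X$ has multiplicity at most $5$, and also if $X$ contains a smooth curve through $0$.
\end{enumerate}
In all these cases the Casson Invariant Conjecture holds.
\end{thm}

Thus both conjectures are settled for the total spaces of arbitrary one-parameter smoothings of plane branches, and for multiplicity at most $5$. For these germs the geometric genus and the Milnor number are determined by the link. We do \emph{not} settle the conjectures for all hypersurfaces: the existence of an irreducible section in multiplicity at least $6$ remains open, see \ref{ss:question}.

\subsection{Division in the local ring}
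An edge of the graph gives a valuation with values in $\N^2$, which measures the zeros of a function on the two sides of the edge. The zeta-function, reduced to the corresponding two variables, is a product of two one-variable functions. We prove that the set of values is a product as well. Division carries this property along an edge (Lemma \ref{lem:edge}). At a vertex, division presents the graded ring as a tower of monic extensions, and we show that every step of the tower consists of root extractions (Proposition \ref{prop:vertex}).

The division itself is the familiar subduction algorithm of a valuation, cf.\ \cite{KM}, and the tower is modelled on Teissier's monomial curve \cite{Te}. Graded rings with Brieskorn normalization were used in \cite{NW05} for germs already known to be of splice type. The root extractions come from the theorem of Lin and Zaidenberg \cite{LZ}.

\section{Preliminaries}

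\subsection{Resolutions}\label{ss:res}
Write $(\cO,\fm)$ for the local ring of $X$. Let $\widetilde X$ be a good resolution, with exceptional curve $E=\bigcup E_v$ and graph $\Gamma$. The graph is a unimodular tree and every $E_v$ is rational. Let $\ord_v$ be the order along $E_v$, let $E_v^*$ be the antidual cycles, and let $[v,w]$ be the path from $v$ to $w$. The determinant of a subgraph is that of its negated intersection matrix. By \cite{EN},
\[
\ell_{vw}:=-(E_v^*,E_w^*)=\det(\Gamma\setminus[v,w])\in\Z_{>0}.
\]
By the exponential sequence, the Picard group of the germ of $\widetilde X$ along a connected union of exceptional curves is an extension of a lattice by a vector space. Hence it is torsion free. By unimodularity the local class group of $X$ is $H^1(\cO_{\widetilde X})$, which is torsion free too.

\subsection{Splice type singularities}\label{ss:splice}
An \emph{end-curve function} for an end $v$ of $\Gamma$ is a function whose strict transform is one reduced smooth curve, transversal to $E$ at a point of $E_v$. We use the following results.
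\begin{enumerate}
\item[(a)] If every end of the minimal good graph has an end-curve function, then $X$ is a complete intersection of splice type. Conversely, the coordinates of a splice type singularity are end-curve functions \cite[Theorem 1 and \S4]{NW05}.
\item[(b)] Splice type singularities with integral homology sphere link satisfy the Casson Invariant Conjecture \cite{NO}.
\end{enumerate}
The hypothesis of (a) may be checked on any good resolution. Indeed, start from an end $E_w$ of the minimal one. Take a maximal chain of curves, each created by blowing up a point of the previous one which lies on no other exceptional curve. The last curve is an end, and its end-curve functions serve for $w$.

\subsection{Brieskorn rings and initial forms}

\subsubsection{}
Let $d_p$ $(p\in\mathbb P^1)$ be pairwise coprime positive integers, almost all equal to $1$, with product $d$. The associated \emph{Brieskorn ring} $B$ is obtained from the homogeneous coordinate ring of $\mathbb P^1$ by adjoining, for every $p$, a $d_p$-th root $\sigma_p$ of a linear form vanishing at $p$. It is a normal domain, graded by $\deg\sigma_p=d/d_p$. Every nonzero homogeneous element is uniquely a constant times a monomial $\prod\sigma_p^{m_p}$.

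The $\C^*$-orbits of the punctured spectrum are the curves $\{\sigma_p=0\}$, with stabilizers $\mu_{d_p}$. If $\Pi\subset\mathbb P^1$ has at least two points and contains all $p$ with $d_p>1$, then the $\sigma_p$ with $p\in\Pi$ generate $B$.

The \emph{value at $p$} of the above monomial is
\[
\nu_p=(m_p,m^p)\in\N^2,\qquad m^p:=\sum_{p'\neq p}\frac{d}{d_pd_{p'}}\,m_{p'}.
\]
Its degree is $m_pd/d_p+m^pd_p$. We order the values first by degree and then by $m_p$.

\subsubsection{}
Fix a vertex $v$. For $p\in E_v$ let $\Gamma_p$ be the component of $\Gamma\setminus v$ attached at $p$, possibly empty, and set $d_p=\det\Gamma_p$. These numbers are pairwise coprime \cite{EN}, so they define a Brieskorn ring $B_v$ with $d=\ell_{vv}$. For $0\neq h\in\cO$ with strict transform $H$ put
\begin{equation}\label{eq:mass}
m_p(h)=d_p\,(H,E_v)_p+\sum_{w\in\Gamma_p}(H,E_w)\det(\Gamma_p\setminus[v,w]).
\end{equation}
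Then $\ord_vh=\sum_w(H,E_w)\ell_{vw}=\sum_pm_p(h)\,d/d_p$. Let $R_v$ be the graded ring of $\cO$ for $\ord_v$.

\begin{lemma}
There is a graded embedding $R_v\subset B_v$ under which the initial form of $h$ is a constant times $\prod\sigma_p^{m_p(h)}$.
\end{lemma}

\begin{proof}
Extend $m_p$ additively to meromorphic functions. Suppose that $\ord_v\varphi=0$, and solve the equations $(\operatorname{div}\varphi,E_w)=0$, $w\in\Gamma_p$, for the order of $\varphi$ along the neighbour of $v$. This shows that $\varphi|_{E_v}$ has order $m_p(\varphi)/d_p$ at $p$. Now fix a meromorphic $g$ with $\ord_vg=1$, and send the initial form of a function $h$ of order $n$ to $(h/g^n)|_{E_v}\cdot\prod\sigma_p^{n\,m_p(g)}$.
\end{proof}

We write $\nu_{v,p}(h)$ for the value at $p$ of the initial form of $h$. This is a valuation. If $h$ and $h'$ have the same value, then $h-ch'$ is zero or has larger value for some $c\in\C$.

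\subsection{Plane semigroups and contractible curves}

\subsubsection{}\label{ss:plane}
Let $S=\langle\beta_0,\dots,\beta_r\rangle$ be a numerical semigroup. Set $e_j=\gcd(\beta_0,\dots,\beta_j)$, and call $n_j=e_{j-1}/e_j$ the \emph{index} of $\beta_j$. We say that $S$ is \emph{plane of size at most $N$} if the generators can be chosen so that
\[
n_j\geq2,\quad n_j\beta_j\leq N\quad(1\leq j\leq r),\qquad \beta_{j+1}>n_j\beta_j\quad(1\leq j<r).
\]
Semigroups of plane branches are of this form. Every element of such an $S$ is uniquely $\sum i_j\beta_j$ with $i_0\geq0$ and $0\leq i_j<n_j$ for $j\geq1$, see \cite{Br,Te}. Since $n_1\beta_1=\operatorname{lcm}(\beta_0,\beta_1)$, all the generators are at most $N$. For the same reason we can arrange $\beta_0<\beta_1$, by exchanging these two generators, or by omitting $\beta_0$ if $\beta_1$ divides it.

\subsubsection{}\label{ss:LZ}
By \cite{LZ}, a plane algebraic curve homeomorphic to $\C$ is carried by an automorphism of $\C^2$ to a curve $y^a=z^b$. We need the following consequence. If $\tau\mapsto(t(\tau),u(\tau))$ is an injective polynomial map, then $\C[t,u]$ is spanned by powers of $\tau-c$ for some $c\in\C$.

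\section{Division in the local ring and proof of the main theorem}

\subsection{Division along the edges}

\begin{definition}
The pair $(v,p)$ \emph{splits as} $S\times S'$ if $S$ and $S'$ are numerical semigroups and $\nu_{v,p}(\cO\setminus0)=S\times S'$.
\end{definition}

\begin{lemma}\label{lem:div}
A family of functions with pairwise distinct $\nu_{v,p}$-values realizes all the values if and only if it spans $\cO/\fm^k$ for every $k$.
\end{lemma}

\begin{proof}
Assume that all the values are realized. Given $h$, subtract a multiple of the member with the same value, and repeat with the remainder. There are finitely many values in each degree, so $\ord_v$ of the remainders tends to infinity. By Izumi's theorem \cite{Iz} they eventually lie in $\fm^k$.

Conversely, write $h$ as a finite linear combination of the family modulo $\fm^k$, with $k>\ord_vh$. Then $\nu_{v,p}(h)$ is the least value occurring in this combination.
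\end{proof}

For an edge oriented from $v$ to $w$, with $q=E_v\cap E_w$, set
\[
c(v,w)=\det\Gamma_q+\det(\Gamma_q\setminus w),
\]
where $\Gamma_q$ is the branch at $v$ containing $w$.

\begin{lemma}\label{lem:edge}
Assume that $(v,q)$ splits as $S\times S'$, and that $S$ is generated by numbers less than $c(v,w)$. Then $(w,q)$ splits as $S'\times S$.
\end{lemma}

\begin{proof}
Choose functions with values $(\beta,0)$ and $(0,\beta')$, where $\beta$ and $\beta'$ run over the generators. By \eqref{eq:mass}, a function whose strict transform passes through $q$ has $m_q\geq c(v,w)$. Hence the strict transforms of our functions avoid $q$. For such functions \eqref{eq:mass} shows that $\nu_{w,q}$ is $\nu_{v,q}$ with the two coordinates exchanged. Select one monomial in these functions for each value, and apply Lemma \ref{lem:div} first at $v$ and then at $w$.
\end{proof}

\subsection{Tight subrings}
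We call a graded subalgebra $A$ of a Brieskorn ring $B$ \emph{tight} if $B$ is finite over $A$ and $\Spec B\to\Spec A$ is bijective. In that case $B$ is the normalization of $A$.

Let $X_v$ be the normal surface obtained from $\widetilde X$ by contracting all $E_w$ with $w\neq v$. The image $\bar E$ of $E_v$ is homeomorphic to $E_v$, and we identify their points.

\begin{lemma}\label{lem:tight}
Assume that $(v,o)$ splits for some $o\in E_v$. Then:
\begin{enumerate}
\item[(i)] $R_v$ is tight in $B_v$;
\item[(ii)] if $\Gamma_p$ is empty, then $m_p(h)=1$ for some $h\in\cO$;
\item[(iii)] if $d_p=1$ and $m_p(h)=1$ for some $h\in\cO$, then $X_v$ and $\bar E$ are smooth at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take functions with values $(a,0)$ and $(0,b)$, where $a,b>0$. Their initial forms have no common factor, so $B_v$ is finite over $R_v$. Their strict transforms on $X_v$ are disjoint, so $\bar E$ is $\mathbb Q$-Cartier.

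Near the fibre over $p$, the pull-back of $d_p\bar E$ is the integral divisor
\[
d_pE_v+\sum_{w\in\Gamma_p}\det(\Gamma_p\setminus[v,w])E_w.
\]
A multiple of it is principal, hence it is principal by \ref{ss:res}. Thus $d_p\bar E$ is Cartier at $p$.

The divisor $-\bar E$ is relatively ample. So $\cO_{X_v}(-n\bar E)$ is globally generated for all large $n$, and very ample for sufficiently divisible $n$. In particular, every large multiple of $d_p$ is the order of a function with $m_p=0$. Therefore $\Spec B_v\to\Spec R_v$ is injective on each orbit. Very ampleness shows that it separates the orbits, and it also gives (ii).

For (iii), choose $g,g'$ with $m_p(g)=m_p(g')=0$ and $\ord_vg'=\ord_v(gh)$. Then $gh/g'$ is holomorphic on $X_v$ at $p$, and it restricts to a local parameter of $E_v$. Hence $\bar E$ is smooth at $p$. It is also Cartier there, so $X_v$ is smooth at $p$.
\end{proof}

In the next lemma a graded ring is still called a Brieskorn ring if it becomes one after its degrees are divided by their greatest common divisor.

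\begin{lemma}\label{lem:step}
Let $A$ be tight in $B$ and put $s=\sigma_o$. Let $A'\subset A$ be a graded subalgebra containing all large powers of $s$, such that $A$ is free over $A'$ with basis $1,u,\dots,u^{n-1}$. Assume that $u$ and some $u_0\in A'$ are homogeneous, are not divisible by $s$, and satisfy $0<\deg u_0<\deg u$.

Then $n=k\phi$, and the rings $A'\subset A'':=A'[u^\phi]$ are tight in Brieskorn rings $B'\subset B''$, in which $s$ is again one of the roots $\sigma$. Moreover:
\begin{enumerate}
\item[(V)] If $\phi>1$, then $u$ is a constant times $\sigma_p^l$ with $p\neq o$ and $\gcd(l,\phi)=1$. The ring $B''$ arises from $B$ by replacing $\sigma_p$ with $\sigma_p^\phi$ and $d_p$ with $d_p/\phi$.
\item[(H)] If $k>1$, then $B''=\C[s,\sigma]$, $B'=\C[s,\sigma^k]$ and $A''=A'[\sigma^m]$. Here $\gcd(k,m)=1$, $\sigma^{km}\in A'$ and $\deg\sigma^m=\phi\deg u$.
\end{enumerate}
\end{lemma}

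\begin{proof}
Let $B'$ be the normalization of $A'$; it contains $s$. By freeness $A\otimes_{A'}B'=B'[u]$. This ring lies between $A$ and $B$, so its spectrum maps bijectively to $\Spec A$. That map is a surjective base change of $\Spec B'\to\Spec A'$, hence the latter is bijective.

\emph{Step 1.} Let $\phi$ be the greatest common divisor of the degrees in $A'$. It is prime to $\deg u$. If $\phi>1$, the group $\mu_\phi$ fixes $\{u=0\}$ in $\Spec A$, hence also in $\Spec B$. The $d_p$ are pairwise coprime, so $u$ vanishes on a single orbit $p$, and $\phi\mid d_p$. Taking $\mu_\phi$-invariants gives (V). It also shows that $A''$ is tight in $B''$, and free over $A'$ on the first $k=n/\phi$ powers of $u^\phi$.

If $k=1$ we are done. Otherwise we replace $(A,B,u)$ by $(A'',B'',u^\phi)$ and assume that $\phi=1<k$.

\emph{Step 2. $B$ is a polynomial ring.} Let $C\subset\Spec B$ and $C'\subset\Spec B'$ be the smooth curves $\{s=1\}$. The group $G=\mu_{\deg s}$ acts generically freely on both. We have $C/G=\mathbb P^1\setminus o=\mathbb A^1$. Hence $C'/G=\mathbb A^1$ as well, and the induced map $P$ is a polynomial of degree $k$.

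Let $\alpha_y$ be the order of the stabilizers over $y\in C'/G$. If $P(p)=y$ with ramification index $\epsilon_p$, then $\alpha_y\mid d_p\epsilon_p$. Suppose that there are points $y_1\neq y_2$ and primes $\pi_i\mid\alpha_{y_i}$. A prime divides at most one $d_p$, so we get
\[
\#P^{-1}\{y_1,y_2\}\leq
\begin{cases}
2+(k-1)(1/\pi_1+1/\pi_2)&\text{if }\pi_1\neq\pi_2,\\
1+(2k-1)/\pi_1&\text{if }\pi_1=\pi_2.
\end{cases}
\]
Both bounds are less than $k+1$. This is impossible, since the derivative of $P$ has only $k-1$ zeros. So $\alpha_y>1$ for at most one $y$.

The equivariant map $C\to C'\times\mathbb A^1$ given by $u$ is injective. Therefore a nontrivial stabilizer on $C$ has order $\alpha_y$ or $\gcd(\alpha_y,\deg u)$. No two such orders are coprime, so $d_p>1$ for at most one $p\neq o$. Thus $B=\C[s,\tau]$ with $\deg\tau=d_o$.

\emph{Step 3.} Now $C$ is a line with coordinate $\tau$. Hence $C'$ is a line, and its coordinate $t$ is a polynomial of degree $k$ in $\tau$. Let $m$ be the degree of $u|_C$ in $\tau$. Comparison with $u_0$ gives $m>k$.

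The homogeneous elements of $A$ not divisible by $s$ have degrees in $d_o(k\Z+m\Z)$. Since $\Spec B\to\Spec A$ is injective on the orbit $o$, we get $\gcd(k,m)=1$. So the degrees of the polynomials in $\C[t,u|_C]$ form the semigroup $\langle k,m\rangle$. By \ref{ss:LZ} this ring is spanned by the powers $(\tau-c)^i$ with $i\in\langle k,m\rangle$. After an affine change of $t$ and a scaling of $u$, we have
\[
t=(\tau-c)^k,\qquad u|_C=(\tau-c)^m+Q(t)
\]
for some polynomial $Q$.

The homogeneous element $u-\operatorname{Tr}_{A/A'}(u)/k$ generates $A$ over $A'$ and restricts to $(\tau-c)^m$. Hence it equals $\sigma^m$, where $B=\C[s,\sigma]$. Then $B'=\C[s,\sigma^k]$, and $\pm\sigma^{km}$ is the norm of $\sigma^m$, so it lies in $A'$.
\end{proof}

\subsection{Normal form at the vertices}

\begin{definition}
A subalgebra $A\subset B$ is in \emph{normal form} if
\[
A=\C[\sigma_p^{\,i}:\ p\in\Pi,\ i\in S_p].
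\]
Here $\Pi$ is a finite set of at least two points which contains all $p$ with $d_p>1$, and the $S_p$ are numerical semigroups. If $|\Pi|\geq3$, we also require $d_p\in S_p$ for all $p\in\Pi$.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $A$ be in normal form.
\begin{enumerate}
\item[(i)] For $p\in\Pi$, the values of $A$ at $p$ form a product $S_p\times S^p$ of numerical semigroups. In particular, $\sigma_p^l\in A$ only if $l\in S_p$.
\item[(ii)] If $p\notin\Pi$ and $\sigma_p^l\in A$ for some $l>0$, then $p$ can be added to $\Pi$, with $S_p=\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a second point $p'\in\Pi$. For every other $q\in\Pi$, the element $\sigma_q^{d_q}$ is a linear combination of $\sigma_p^{d_p}$ and $\sigma_{p'}^{d_{p'}}$. Dividing by these relations, we see that $A$ is spanned by those monomials in its generators in which the exponent of each such $\sigma_q$ is the least element of $S_q$ in its class modulo $d_q$. The degree determines these exponents, so the monomials have distinct values at $p$. This gives (i), with $S^p=\sum_{q\in\Pi\setminus p}\frac{d}{d_pd_q}S_q$.

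(ii) Since $d_p=1$, we have $\sigma_p=a\sigma_q^{d_q}+b\sigma_{q'}^{d_{q'}}$ with $q,q'\in\Pi$ and $ab\neq0$. This settles the case $|\Pi|\geq3$. If $\Pi=\{q,q'\}$, then $A$ is a monomial subalgebra of $\C[\sigma_q,\sigma_{q'}]$. The binomial expansion of $\sigma_p^l$ then shows that $d_q\in S_q$ and $d_{q'}\in S_{q'}$.
\end{proof}

\begin{prop}\label{prop:vertex}
Assume that $(v,o)$ splits as $S_o\times S$, where $S$ is plane of size at most $N$. Then $R_v$ is in normal form with $o\in\Pi$, and $S_p$ is plane of size at most $N$ for every $p\in\Pi\setminus o$.
\end{prop}

\begin{proof}
Put $s=\sigma_o$, so that $s^a\in R_v$ for $a\in S_o$. Take generators $\beta_0<\dots<\beta_r$ of $S$ as in \ref{ss:plane}. Choose homogeneous $u_j\in R_v$ of value $(0,\beta_j)$; their degrees are $b_j=d_o\beta_j$. The monomials
\[
s^au_0^{i_0}\cdots u_r^{i_r}\qquad(a\in S_o,\ i_0\geq0,\ 0\leq i_j<n_j\text{ for }j\geq1)
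\]
take each value exactly once. By division they form a basis of $R_v$.

Since $n_jb_j<b_{j+1}$, the expansion of $u_j^{n_j}$ in this basis involves no $u_i$ with $i>j$. Hence the rings
\[
A_j=\C[s^a\ (a\in S_o),\,u_0,\dots,u_j]
\]
form a tower in which $A_j$ is free over $A_{j-1}$ with basis $1,u_j,\dots,u_j^{n_j-1}$. The top ring $A_r=R_v$ is tight by Lemma \ref{lem:tight}. By descending induction, Lemma \ref{lem:step} applies to every step.

Now we climb the tower. The ring $A_0\subset\C[s,u_0]$ is in normal form with two points, with semigroups $S_o$ and $\N$. We check that both kinds of extension preserve normal form.

In case (V), a power of the old root $\sigma_p^\phi$ lies in $A''$. By Lemma \ref{lem:normal}(ii) we may assume that $p\in\Pi$. The extension replaces $S_p$ by $\phi S_p+l\N$ and $d_p$ by $\phi d_p$, so normal form is preserved.

In case (H), we may likewise assume that the point $p$ of the old root $\sigma^k$ lies in $\Pi$. Any $q\in\Pi\setminus\{o,p\}$ has $d_q=1$. If such a point exists, then $\sigma_q$ is a linear combination of powers of $s$ and $\sigma^k$ lying in $A'$. Hence all these points can be omitted. The extension then replaces $S_p$ by $kS_p+m\N$, and we obtain a normal form with two points.

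It remains to examine $S_p$ for $p\neq o$. We keep the grading of $R_v$ throughout, and follow the semigroup $T_p$ of degrees of the powers of $\sigma_p$ in the current ring. When $p$ enters $\Pi$, this semigroup is cyclic. At step $j$, an extension (V) at $p$ adds the generator $b_j$ with index $\phi$, and an extension (H) at $p$ adds $\phi b_j$ with index $k$. If both occur at $p$, their joint effect is to add $b_j$ with index $n_j$.

So step $j$ adds at most one generator. That generator is at least $b_j$, and its product with its index is at most $n_jb_j$. We have $n_jb_j<b_{j+1}$ and $n_jb_j\leq d_oN$. At the top of the tower $S_p=T_p/\deg\sigma_p$, and $\deg\sigma_p=d/d_p\geq d_o$. Therefore $S_p$ is plane of size at most $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let the semigroup $S$ of $C=\{x=0\}$ be plane of size at most $N$. Choose $h_0,\dots,h_r\in\cO$ whose orders on $C$ are its generators $\beta_j$. Take a good resolution in which the strict transform of $C$ is transversal to $E$ at a point $o\in E_{v_0}$, and is disjoint from the strict transforms of the $h_j$.

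Orient $\Gamma$ away from $v_0$. Blowing up $q=E_v\cap E_w$ replaces the number $c=c(v,w)$ by the two numbers $c+\det\Gamma_q$ and $c+\det(\Gamma_q\setminus w)$. The numbers of the other edges do not change. After finitely many such blow-ups we may assume that $c(v,w)>N$ for every edge.

For each $\gamma\in S$ choose a monomial $h^\gamma$ in the $h_j$ of order $\gamma$ on $C$. These monomials span $\cO/(x,\fm^k)$ for every $k$, so the functions $x^ah^\gamma$ span $\cO/\fm^k$. Their values at $(v_0,o)$ are $(a,\gamma)$. By Lemma \ref{lem:div}, $(v_0,o)$ splits as $\N\times S$.

Suppose that we have reached a vertex $v$ through a point $o$ satisfying the hypothesis of Proposition \ref{prop:vertex}. Let $p\neq o$ be a point of $E_v$ at which a neighbour $w$ is attached.

If $p\in\Pi$, then $(v,p)$ splits as $S_p\times S^p$ by Lemma \ref{lem:normal}. By Lemma \ref{lem:edge}, $(w,p)$ splits as $S^p\times S_p$. The hypothesis of Proposition \ref{prop:vertex} holds again, and we continue at $w$.

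If $p\notin\Pi$, then $d_p=1$. Moreover, $R_v$ contains $\sigma_p\prod_{q\in\Pi}\sigma_q^i$ for large $i$, and this element has $m_p=1$. By Lemma \ref{lem:tight}(iii), the branch $\Gamma_p$ contracts to a smooth point at which the image of $E_v$ is smooth.

When the procedure stops, contract all the branches of the second kind. We get a good resolution in which every vertex has been reached. Let $v$ be one of its ends. If $v=v_0$, then $x$ is an end-curve function. Otherwise take $p\in\Pi\setminus o$. The branch $\Gamma_p$ is empty, so $S_p=\N$ by Lemma \ref{lem:tight}(ii). Hence some function has value $(1,0)$ at $(v,p)$, and by \eqref{eq:mass} it is an end-curve function. We conclude by \ref{ss:splice}(a). \qed

\section{Hypersurfaces, examples and irreducible sections}

In this section we prove Theorem \ref{thm:hyp}. Its last assertion follows from (i), (ii) and \ref{ss:splice}(b).

\subsection{Irreducible sections}
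Suppose that a coordinate $x$ of $\C^3$ has divisor $aC$ on $X$, with $C$ irreducible. The class group is torsion free, so $x$ is a unit times an $a$-th power. Since $X$ is singular, $x\notin\fm^2$, hence $a=1$. Thus $C$ is a reduced plane branch and Theorem \ref{thm:main} applies.

Conversely, if $X$ is of splice type, then $\fm$ is generated by end-curve functions. One of them lies outside $\fm^2$, and it is the restriction of a coordinate. This proves (i).

\subsection{Small multiplicity}
Take a good resolution on which $\fm\cO_{\widetilde X}=\cO_{\widetilde X}(-Z)$. The strict transform of a generic linear form $x$ consists of $r$ transversal curves, at vertices $v_1,\dots,v_r$ listed with repetitions. Put $\ell_{ij}=\ell_{v_iv_j}$. Then $Z=\sum E^*_{v_i}$, and
\[
\operatorname{mult}X=-Z^2=\sum_{i,j}\ell_{ij}\geq r^2.
\]
Likewise $x$ has order at least $r$ on every curve through $0$. So $r=1$ if $X$ contains a smooth curve or has multiplicity at most $3$.

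Assume that $r>1$ and $\operatorname{mult}X\leq5$. Then $r=2$ and, after renumbering, $\ell_{11}=\ell_{12}=1$ and $\ell_{22}\in\{1,2\}$.

\subsubsection{\bf The case $\ell_{22}=2$}
The normalized blow-up of $\fm$ has two exceptional curves $\bar E_1,\bar E_2$, meeting at a point $q$. Let $y$ be a generic linear form vanishing at the image of $q$ in $\mathbb P^2$. Its strict transform is Cartier and has degree one on each $\bar E_j$, so all its components pass through $q$.

Let $K$ be such a component, and consider the positive rational numbers $a_j=(K,\bar E_j)$. The cycle $E^*_{v_i}$ is the pull-back of $\sum_j\ell_{ij}\bar E_j$, hence $\sum_j\ell_{ij}a_j\in\Z$. As $\det(\ell_{ij})=1$, the $a_j$ are integers. Therefore there is only one component.

\subsubsection{\bf The case $\ell_{22}=1$}
By the Cauchy--Schwarz inequality $v_1=v_2=:v$. All the $d_p$ at $v$ equal $1$, and the linear forms give a base point free system of binary quadrics in $B_v$. This system contains a square. So some coordinate $y$ has initial form $\sigma_p^2$, and we choose the generic form $x$ with $m_p(x)=0$. Adding an element of $x^2\C\{x\}$ to $y$ preserves these properties.

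Suppose that $\{y=0\}$ is reducible. Then its strict transform consists of two transversal curves, at vertices $w',w''$ with $\ell_{vw'}=\ell_{vw''}=1$.

Assume first that they meet $E$ at different points. Let $z\neq v$ be the last common vertex of $[v,w']$ and $[v,w'']$. Every component of $\Gamma\setminus[v,z]$ is a component of $\Gamma\setminus[v,w']$ or of $\Gamma\setminus[v,w'']$, so it has determinant $1$. Hence $\ell_{vz}=1$ and $B_z=\C[s,u]$, where $s$ is the root in the direction of $v$, $\deg s=1$ and $\deg u=k:=\ell_{zz}\geq2$.

At $z$ the initial form of $x$ is $s^2$, up to scaling. That of $y$ is a quadratic form in $u$ and $s^k$, not divisible by $s$. Completing the square, we find $c\in\C$ such that the initial form of $y-cx^k$ at $z$ is a square. All the zeros of the new function lie over one point of $E_z$, so its two curves can separate only beyond $z$. After finitely many such steps, either the section is irreducible or both curves pass through the same point of some $E_w$.

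In the latter case there are local coordinates $(s,\xi)$ with $x=s^2$ and $y=x^{\ell_{ww}}\eta$, where $\eta(0,\xi)$ has a double zero. By the Morse lemma with parameters we may assume that $\eta=\xi^2+g(s)$ with $g(0)=0$. Subtract from $y$ the product of $x^{\ell_{ww}}$ with the even part of $g$. Then $g$ becomes zero or has odd order, and the section is irreducible. This completes the proof of Theorem \ref{thm:hyp}. \qed

\subsection{Examples}

\subsubsection{}
Both extensions of Lemma \ref{lem:step} can occur in one step. Take the germ $z^{19}+(y^2+x^3)^2+x^5y=0$ of \cite{NS} and its section $x=0$, with $S=\langle4,19\rangle$. At the first node $x,y,z$ have degrees $38,57,12$, and
\[
R_v=\C[x,z][y]/(z^{19}+(y^2+x^3)^2).
\]
Here $A_0=\C[x,z]$ and $\phi=k=2$. The extension (H) gives $z=-\sigma^2$ and $y^2+x^3=\sigma^{19}$, and (V) adjoins $y$. The normal form has three points, with $d_p=3,2,19$ and semigroups $\N$, $\N$, $\langle2,19\rangle$.

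\subsubsection{}
Theorem \ref{thm:main} does not extend to rational homology spheres and splice quotients. The germ $z^2=(y+x^2)(y^3+x^{11})$ has the irreducible section $y=0$, and the first homology of its link is $\Z_4$. However, its graph violates the semigroup condition \cite{LMN}.

\subsection{Question about irreducible sections}\label{ss:question}
By Theorem \ref{thm:hyp}(i), the Splice Type Conjecture for all hypersurfaces is equivalent to a positive answer to the following question.
\begin{center}
\emph{Does every hypersurface singularity with integral homology sphere link and multiplicity at least $6$ meet some smooth surface in an irreducible curve?}
\end{center}

\end{document}
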